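# Sharp and coarse thresholds for the volume of intersections of convex bodies and $p$-ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhos and Prochno gave a sufficient condition for $t\mapsto\operatorname{vol}(K\cap tL)$ to have a sharp threshold when $K$ is a $p$-ellipsoid and $L$ is a $q$-ellipsoid with the same axes. We give a necessary and sufficient condition for every convex body $K$ and every symmetric convex body $L$: the threshold is sharp exactly when no half-space correlates with the norm of $L$. This follows from a dimension-free structure theorem for Lipschitz functions of log-concave vectors in arbitrary normed spaces. For $q$-ellipsoids in arbitrary position, including the non-convex range, we obtain an explicit necessary and sufficient condition.

## 1. Introduction

Let $K,L\subset\mathbb R^n$ be bodies, let $\|\cdot\|_L$ be the gauge of $L$, and let $X$ be uniform on $K$. Then
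$$\operatorname{vol}(K\cap tL)/\operatorname{vol}(K)=\mathbb P(\|X\|_L\le t).$$
A sequence $(K_n,L_n)$ has a *sharp threshold at* $t_n>0$ if this ratio at $t=\lambda t_n$ tends to $0$ for every $\lambda<1$ and to $1$ for every $\lambda>1$. Equivalently, $\|X_n\|_{L_n}/t_n\to1$ in probability. "Symmetric" means origin-symmetric, and $|\cdot|$ is the Euclidean norm.

### Known results

Schechtman and Schmuckenschläger [SS] found the sharp threshold for a pair of $\ell_p$-balls. Juhos and Prochno [JP] extended it as follows.

Let $0<p\le\infty$ and $0<q<\infty$. Let $\mathbb D_p^n=r_{n,p}B_p^n$ have volume one, and let $\mathcal E_n$ be the volume-one dilate of $\{x:\sum_i|x_i/\sigma_{n,i}|^q\le1\}$. Let $\gamma_1,\gamma_2,\dots$ be independent with density proportional to $e^{-|x|^p/p}$ (uniform on $[-1,1]$ if $p=\infty$). Put
$$F_n=\Big(\prod_i\sigma_{n,i}\Big)^{1/n}\Big(\frac1n\sum_i\sigma_{n,i}^{-q}\Big)^{1/q}\ge1,\qquad w_{n,i}=\frac{\sigma_{n,i}^{-q}}{\sum_j\sigma_{n,j}^{-q}},$$
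$$A_{p,q}=(\mathbb E|\gamma_1|^q)^{-1/q}\lim_{n\to\infty} n^{1/p-1/q}\,r_{n,q}/r_{n,p}.$$
Theorem A of [JP] assumes
$$F_n\to F\in[1,\infty]\qquad\text{and}\qquad F_n^{2q}\sum_iw_{n,i}^2\to0.\tag{1}$$
It concludes that $\operatorname{vol}(\mathbb D_p^n\cap t\mathcal E_n)$ tends to $0$ for $t<F/A_{p,q}$ and to $1$ for $t>F/A_{p,q}$.

Thresholds are also known for other specific families: Orlicz balls [KP], mixed-norm balls [JKP], Lorentz balls [KPS, MP] and Schatten balls (see [WZ] and its references).

For general convex bodies, the recent proof of the Kannan–Lovász–Simonovits (KLS) conjecture [BKL, BK] gives a sufficient condition at once. The threshold is sharp if
$$\max_{t\in L_n^\circ}\operatorname{Var}\langle t,X_n\rangle=o\big((\mathbb E\|X_n\|_{L_n})^2\big).$$
This condition is not necessary, as $K_n=L_n=[-1,1]^n$ shows. I know of no earlier characterization of sharp thresholds for general pairs.

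### New results

**Theorem 1 (convex bodies).** *Let $K_n$ be convex bodies and $L_n$ symmetric convex bodies. Let $X_n$ be uniform on $K_n$ and $m_n=\mathbb E\|X_n\|_{L_n}$. Then $(K_n,L_n)$ has a sharp threshold if and only if*
$$\sup_{H\text{ a half-space}}\big|\operatorname{Cov}\big(\|X_n\|_{L_n},\mathbf 1_H(X_n)\big)\big|=o(m_n).\tag{2}$$
*In that case the threshold is at $m_n$.*

So whenever the threshold is not sharp, a single hyperplane cut of $K_n$ detects this.

The theorem rests on a structural result. A *cutting partition of depth $D$* is obtained from $\mathbb R^n$ in $D$ rounds, in each of which every current cell is either left alone or cut in two by a hyperplane.

**Theorem 2 (structure).** *There is a universal constant $C$ with the following property. Let $X$ have a log-concave density on $\mathbb R^n$, let $\|\cdot\|$ be any norm, let $f$ be $1$-Lipschitz for $\|\cdot\|$, and let $0<\varepsilon<1/2$. Then there is a cutting partition $\mathcal P$ of depth at most $\exp\exp(\varepsilon^{-C})$ such that*
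$$\mathbb E\big(f(X)-\mathbb E[f(X)\mid\mathcal P]\big)^2\le\varepsilon^2\,\mathbb E\|X-\mathbb EX\|^2 .$$

For $f=\|\cdot\|_L$, this cuts $K$ into a dimension-free number of convex pieces on which $\|\cdot\|_L$ is nearly constant in mean square.

Theorem 2 is an analogue of Friedgut's junta theorem [Fr]. Approximation by functions of boundedly many linear functionals was known for $\ell_\infty$-Lipschitz functions on the cube and other product spaces (Austin [Au]). It was also known for norms of Gaussian vectors (De, Nadimpalli, O'Donnell and Servedio [DNOS]; Nadimpalli [Na]). In those settings more is known about the approximant and about the dependence on $\varepsilon$. Those results rely on product or Gaussian structure, while Theorem 2 holds for every log-concave law and every norm.

For $q$-ellipsoids the criterion becomes explicit, and convexity can be dropped.

**Theorem 3 (ellipsoids in arbitrary position).** *Fix $0<q<\infty$. Let*
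$$L_n=\Big\{x\in\mathbb R^n:\sum_i|\langle a_{n,i},x\rangle|^q\le1\Big\},$$
*where the $a_{n,i}$ are finitely many non-zero vectors spanning $\mathbb R^n$. Suppose that either*

*(i) each $K_n$ is a symmetric convex body, or*

*(ii) each $K_n$ is an invertible linear image of $B_p^n$, for a fixed $0<p\le\infty$.*

*Let $X_n$ be uniform on $K_n$, and put*
$$Y_i=\langle a_{n,i},X_n\rangle,\qquad w_i=\frac{(\mathbb EY_i^2)^{q/2}}{\sum_j(\mathbb EY_j^2)^{q/2}},\qquad \chi_n=\sum_{i,j}w_iw_j\operatorname{Corr}(Y_i,Y_j)^2 .$$
*Then $(K_n,L_n)$ has a sharp threshold if and only if $\chi_n\to0$. In that case the threshold is at $(\sum_i\mathbb E|Y_i|^q)^{1/q}$.*

In the setting of [JP] we have $\chi_n=\sum_iw_{n,i}^2$, and we can also list the non-sharp limits.

**Corollary 4.** *Let the semi-axes be arbitrary, ordered so that $w_{n,1}\ge w_{n,2}\ge\cdots$.*

*(a) $(\mathbb D_p^n,\mathcal E_n)$ has a sharp threshold if and only if $w_{n,1}\to0$. The threshold is then at $F_n/A_{p,q}$.*

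*(b) Suppose $w_{n,i}\to\omega_i$ for every $i$, as always holds along a subsequence. If $\omega_1>0$, then uniformly in $t>0$,*
$$\operatorname{vol}\Big(\mathbb D_p^n\cap \frac{tF_n}{A_{p,q}}\mathcal E_n\Big)\longrightarrow\mathbb P\Big(1+\sum_{i\ge1}\omega_i\Big(\frac{|\gamma_i|^q}{\mathbb E|\gamma_1|^q}-1\Big)\le t^q\Big).$$

Since $F_n\ge1$, condition (1) implies $w_{n,1}\to0$. So (a) contains Theorem A of [JP].

For example, take $\sigma_{n,i}=i^\alpha\log^\beta(i+1)$. Condition (1) holds only if $\alpha<1/q$, or $\alpha=1/q$ and $\beta<0$ [JP]. By (a), the threshold is sharp exactly when $\alpha<1/q$, or $\alpha=1/q$ and $\beta\le1/q$. Part (b) covers all other $(\alpha,\beta)$.

We do not study fluctuations inside a sharp threshold, which are the subject of [JP, Theorem B].

## 2. Tools

Let $X$ have a log-concave law $\mu$. Linear images of $X$, and $X$ conditioned on a convex set, are log-concave. We call $X$ *isotropic* if it is centred with identity covariance. The first three facts below are classical; see [BGVV, LV].

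**(F1)** For non-empty compact $A,B$ and $0<s<1$, we have $\mu((1-s)A+sB)\ge\mu(A)^{1-s}\mu(B)^s$.

**(F2)** (Borell) For every seminorm and every $r\ge1$, we have $(\mathbb E\|X\|^r)^{1/r}\le Cr\,\mathbb E\|X\|$.

**(F3)** A log-concave real variable $W$ with variance $v^2$ has density at most $1/v$. Consequently $\mathbb E|W-a|\ge v/4$ for every $a\in\mathbb R$.

**(KLS)** There is a universal $\kappa\ge1$ such that, for every $X$ with a log-concave density and covariance $\Sigma$, and every locally Lipschitz $g\in L^2(\mu)$,
$$\operatorname{Var}g(X)\le\kappa^2\,\mathbb E\langle\Sigma\nabla g(X),\nabla g(X)\rangle .$$

After an affine change of variables, this is Theorem 1.1 of Bizeul, Klartag and Lehec [BKL], which builds on a criterion of Song and Zhang. See also [BK]. These are recent preprints. We use (KLS) for Theorems 1 and 2 and for the "if" part of Theorem 3(i). Theorem 3(ii) and Corollary 4 do not depend on it.

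We also use an elementary observation.

**(F4)** Suppose $W_n\ge0$, $\mathbb EW_n=1$, $\sup_n\mathbb EW_n^4<\infty$, and $W_n/s_n\to1$ in probability for some constants $s_n>0$. Then $\operatorname{Var}W_n\to0$.

Indeed, $s_n$ is bounded by tightness. So $W_n-s_n\to0$ in probability, and hence in $L^2$.

**Normalization for Sections 3–5.** By an affine change of variables, and by scaling $f$ and the norm together, we may assume in Theorem 2 that $X$ is isotropic and $\mathbb E\|X\|^2=1$. Let $T$ be the dual unit ball, so that $\|x\|=\max_{t\in T}\langle t,x\rangle$. For $t\in T$ we have $|t|^2=\mathbb E\langle t,X\rangle^2\le1$. Hence $\|x\|\le|x|$.

In these sections, balls and distances are Euclidean, balls are closed, and $C$ denotes universal constants.

The proof of Theorem 2 has three steps.

1. After a small perturbation, $T$ is covered by small balls with bounded overlap. The number of balls may depend on $n$.
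2. Log-concavity forces the gradient of a smoothed version of $f$ to lie mostly near boundedly many of these balls.
3. Boundedly many cuts shrink the covariance in the resulting directions while keeping it bounded in all others.

## 3. Covering the dual ball

The first lemma is in the spirit of Talagrand's growth conditions for suprema of random processes.

**Lemma 5.** *Let $0<r_*\le1$. There are a continuous concave function $\rho:T\to[0,1]$ and an integer $N\le\exp(Cr_*^{-5})$ with the following property. For every $r\ge r_*$, any $N$ points of $T$ with mutual distances in $[r,8r]$ contain a subfamily $(c_i)$ whose mean $\bar c$ satisfies*
$$\rho(\bar c)\ge\operatorname{avg}_i\rho(c_i)+r/16 .$$

*Proof.* Put $\beta=64\kappa/r_*$ and $\ell=\lceil(160\beta)^2\rceil$. For $c\in T$ define
$$\Phi_c(x)=\max_{t\in T}\big(\langle t,x\rangle-\beta|t-c|\big),\qquad\rho(c)=\mathbb E\Phi_c(X).$$
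As a function of $c$, $\Phi_c(x)$ is $\beta$-Lipschitz. It is also concave, being a partial maximum of a jointly concave function. Since $\langle c,x\rangle\le\Phi_c(x)\le\|x\|$, we have $0\le\rho\le1$.

As a function of $x$, $\Phi_c$ is convex, and almost everywhere its gradient is a maximizer $t$. Comparing $t$ with $c$ gives $\beta|t-c|\le\langle t-c,x\rangle\le2\|x\|$. Applying (KLS) to $\Phi_c(x)-\langle c,x\rangle$ therefore yields
$$\mathbb E\big|\Phi_c(X)-\langle c,X\rangle-\rho(c)\big|\le2\kappa/\beta\le r/32 .$$
If $|c-c'|\ge r$, then (F3) gives $\mathbb E|\Phi_c(X)-\Phi_{c'}(X)|\ge r/4-r/16$. Thus
$$\mathbb E\max\{\Phi_c(X),\Phi_{c'}(X)\}\ge\frac{\rho(c)+\rho(c')}2+\frac{3r}{32}.\tag{3}$$

Colour each pair $\{c,c'\}$ of the given points by $\lfloor\ell|c-c'|^2/r^2\rfloor$. This uses at most $64\ell$ colours. By Ramsey's theorem, $N=(64\ell)^{128\ell^2}$ points contain a monochromatic family $c_1,\dots,c_{2\ell}$.

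Put $d_i=c_{2i-1}-c_{2i}$. The identity
$$2\langle a-b,a'-b'\rangle=|a-b'|^2+|b-a'|^2-|a-a'|^2-|b-b'|^2$$
gives $|\langle d_i,d_j\rangle|\le r^2/\ell$ for $i\ne j$. Hence, for every choice of signs,
$$\Big|\frac1{2\ell}\sum_{i=1}^\ell\pm d_i\Big|\le\frac{\sqrt{65\ell}\,r}{2\ell}\le\frac r{32\beta}.$$

Given $x$, choose from each pair $\{c_{2i-1},c_{2i}\}$ a point with the larger value of $\Phi_c(x)$. By the last display, the mean of the chosen points is within $r/(32\beta)$ of $\bar c$. Concavity and the Lipschitz bound give
$$\Phi_{\bar c}(x)\ge\frac1\ell\sum_{i=1}^\ell\max\{\Phi_{c_{2i-1}}(x),\Phi_{c_{2i}}(x)\}-\frac r{32}.$$
Take expectations and use (3). ∎

The descent in the next proof is modelled on the Szlenk index from Banach space theory.

**Lemma 6.** *Let $0<\varepsilon<1/2$. There are numbers $r_*\in[\exp(-\varepsilon^{-C}),1]$ and $M\le\exp\exp(\varepsilon^{-C})$, a map $\pi:T\to T$, and finitely many balls $B_\alpha$ of radius at most $3\varepsilon$ such that:*

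- *$|\pi(t)-\pi(t')|\le|t-t'|$ and $|\pi(t)-t|\le\varepsilon$ for all $t,t'\in T$;*
- *the balls $B_\alpha$ cover $\pi(T)$;*
- *no point lies in more than $M$ of the enlarged balls $B_\alpha+r_*B_2^n$.*

*Proof.* Put $k=\lceil2^{18}\varepsilon^{-2}\rceil$, $r_j=\varepsilon k^{-j}$ for $0\le j\le k$, and $r_*=r_k$. Take $\rho$ and $N$ from Lemma 5.

For $0\le j\le k$, let $S_j$ be the set of $c\in T$ for which there is $z\in\mathbb R^n$ with
$$|z|^2\le2^{-16}j\qquad\text{and}\qquad\rho(y)\le\rho(c)+\langle z,y-c\rangle+r_j/32\quad\text{for all }y\in T.\tag{4}$$

Let $\pi(t)$ be the maximizer of $\rho(c)-|c-t|^2/\varepsilon^2$ over $c\in T$. This is the proximal map of a convex function, so it is $1$-Lipschitz. Since $0\le\rho\le1$, we have $|\pi(t)-t|\le\varepsilon$.

The first-order condition at $c=\pi(t)$ reads $\rho(y)\le\rho(c)+\langle z,y-c\rangle$ for $y\in T$, where $z=2(c-t)/\varepsilon^2$. Here $|z|^2\le4\varepsilon^{-2}\le2^{-16}k$. Hence $\pi(T)\subset S_k$.

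**Claim.** *If a ball $B$ of radius $4r_j$ contains $N$ points of $S_j$ with mutual distances at least $r_j$, then $j\ge1$ and $B$ meets $S_{j-1}$.*

Let $(c_i)$ be the subfamily given by Lemma 5, with mean $\bar c\in B\cap T$. Let $z_i$ be the corresponding vectors in (4), with mean $\bar z$. Put
$$v^2=\operatorname{avg}|z_i-\bar z|^2,\qquad\Delta=\operatorname{avg}\langle z_i,\bar c-c_i\rangle=\operatorname{avg}\langle z_i-\bar z,\bar c-c_i\rangle\le8r_jv.$$
Averaging (4) and using Lemma 5 gives
$$\rho(y)\le\rho(\bar c)+\langle\bar z,y-\bar c\rangle+\Delta-r_j/32\qquad(y\in T).\tag{5}$$
Taking $y=\bar c$ gives $\Delta\ge r_j/32$, so $v\ge2^{-8}$. Therefore
$$|\bar z|^2=\operatorname{avg}|z_i|^2-v^2\le2^{-16}(j-1),$$
and in particular $j\ge1$. Also $v\le2^{-8}\sqrt k$, so $\Delta\le r_j\sqrt k/32\le r_{j-1}/32$. Now (5) shows that $\bar c\in S_{j-1}$, which proves the claim.

Put $S_0'=S_0$ and $S_j'=\{c\in S_j:\operatorname{dist}(c,S_{j-1})\ge r_{j-1}\}$ for $j\ge1$, with $\operatorname{dist}(c,\emptyset)=\infty$. Let $\mathcal N_j$ be a maximal $r_j$-separated subset of $S_j'$. Our balls are $B(c,3r_j)$ for $c\in\mathcal N_j$ and $0\le j\le k$.

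*Overlap.* Since $8r_j<r_{j-1}$, the claim shows that a ball of radius $4r_j$ contains fewer than $N$ points of $\mathcal N_j$. So no point lies in more than $M=(k+1)N$ of the balls $B(c,4r_j)$, and these contain the enlarged balls.

*Covering.* Let $y\in S_k$, and let $j$ be the least index with $\operatorname{dist}(y,S_j)<2r_j$. Pick $c\in S_j$ with $|y-c|<2r_j$. Then $c\in S_j'$, since otherwise $\operatorname{dist}(y,S_{j-1})<2r_j+r_{j-1}<2r_{j-1}$. Hence $y$ is within $3r_j$ of $\mathcal N_j$. ∎

## 4. Gradients are almost low-dimensional

**Proposition 7.** *Let $f$ be $1$-Lipschitz for $\|\cdot\|$ and let $0<\varepsilon<1/2$. There are a $C^1$ function $g$ and a subspace $E$ of dimension at most $\exp\exp(\varepsilon^{-C})$ such that $g$ is $1$-Lipschitz for $\|\cdot\|$, $|f-g|\le\varepsilon$ everywhere, and*
$$\mathbb E\operatorname{dist}(\nabla g(X),E)^2\le18\varepsilon^2 .$$

*Proof.* We use the regularization of Lasry and Lions [LL]:
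$$h(y)=\inf_z\Big(f(y+z)+\frac{|z|^2}{4\varepsilon}\Big),\qquad g(x)=\sup_z\Big(h(x+z)-\frac{|z|^2}{2\varepsilon}\Big).$$
Both functions are $1$-Lipschitz for $\|\cdot\|$. Since $\|z\|\le|z|$, we have $f-\varepsilon\le h\le f$ and $h\le g\le h+\varepsilon/2$.

The function $g(x)+|x|^2/(2\varepsilon)$ is a supremum of affine functions, so it is convex. Similarly, $h(y)-|y|^2/(4\varepsilon)$ is concave. Hence
$$g(x)-\frac{|x|^2}{2\varepsilon}=\sup_y\Big(h(y)-\frac{|y|^2}{4\varepsilon}-\frac{|y-2x|^2}{4\varepsilon}\Big)$$
is concave. It follows that $g$ is $C^1$, with $\nabla g\in T$ and
$$|g(x+v)-g(x)-\langle\nabla g(x),v\rangle|\le|v|^2/(2\varepsilon).$$
For $d=\nabla g(x)-\nabla g(y)$ this gives
$$\langle d,v\rangle\le g(x+v)-g(y+v)+g(y)-g(x)+\frac{|v|^2}\varepsilon\le2\|x-y\|+\frac{|v|^2}\varepsilon .$$
Choosing $v=\varepsilon d/2$, we obtain
$$|\nabla g(x)-\nabla g(y)|^2\le8\|x-y\|/\varepsilon.\tag{6}$$
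Note that the right side involves the given norm, not the Euclidean one.

Apply Lemma 6. The set $\Omega=\{x:\|x\|\le1/\varepsilon\}$ has $\mu(\Omega)\ge1-\varepsilon^2\ge1/2$. It is covered by the compact sets
$$A_\alpha=\{x\in\Omega:\pi(\nabla g(x))\in B_\alpha\}.$$

Put $s=\varepsilon^2r_*^2/16$. If $x\in A_\alpha$, $y\in\Omega$ and $x'=(1-s)x+sy$, then $\|x'-x\|\le2s/\varepsilon$. By (6), $\pi(\nabla g(x'))\in B_\alpha+r_*B_2^n$. So (F1) gives
$$\tfrac12\mu(A_\alpha)^{1-s}\le\mathbb P\big(\pi(\nabla g(X))\in B_\alpha+r_*B_2^n\big).$$
Summing over $\alpha$ and using the bounded overlap,
$$\sum_\alpha\mu(A_\alpha)^{1-s}\le2M .$$

Let $\eta=(\varepsilon^2/(2M))^{1/s}$. The sets with $\mu(A_\alpha)<\eta$ have total measure at most $2M\eta^s=\varepsilon^2$. There are at most $2M/\eta\le\exp\exp(\varepsilon^{-C})$ other indices. Let $E$ be the span of the centres of their balls.

Outside a set of measure at most $2\varepsilon^2$ we have $\operatorname{dist}(\nabla g,E)\le4\varepsilon$. Everywhere we have $|\nabla g|\le1$. The bound follows. ∎

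## 5. Cutting, and the proof of Theorem 2

For a Gaussian vector one could now condition on the projection onto $E$. In general, such conditioning can create large variances in other directions. We control this with a potential function. The method is in the spirit of bisection in Lovász–Simonovits localization and of Eldan's decompositions [El].

For a positive definite $n\times n$ matrix $\Sigma$, put
$$\Psi(\Sigma)=\operatorname{tr}\Sigma-\log\det\Sigma-n\ge0 .$$

**Lemma 8.** *Let $\Lambda=16\,(2+48(2\kappa+1)^2)$. Let $Y$ have a log-concave density and covariance $\Sigma_0$. Call a cell bad if the covariance of $Y$ conditioned on it has an eigenvalue greater than $\Lambda$. For every integer $D\ge1$ there is a cutting partition of depth $D$ whose bad cells have total probability at most $\Psi(\Sigma_0)/D$.*

*Proof.* We first show that a bad cell with covariance $\Sigma$ can be cut into two halves of equal probability whose covariances satisfy
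$$\tfrac12\big(\Psi(\Sigma_+)+\Psi(\Sigma_-)\big)\le\Psi(\Sigma)-1.\tag{7}$$
Work with the conditional law on the cell, translated to have mean zero. Let $\theta$ be a unit vector with $\langle\Sigma\theta,\theta\rangle>\Lambda$, and let $a$ be the median of $\langle\theta,Y\rangle$. Cut according to $b=\operatorname{sign}(\langle\theta,Y\rangle-a)$.

*The trace.* The halves have means $\pm d$, where $d=\mathbb E[bY]$. By (F3),
$$|d|\ge\langle d,\theta\rangle=\mathbb E|\langle\theta,Y\rangle-a|\ge\sqrt\Lambda/4 .$$
Therefore
$$\tfrac12(\operatorname{tr}\Sigma_++\operatorname{tr}\Sigma_-)=\operatorname{tr}\Sigma-|d|^2\le\operatorname{tr}\Sigma-\Lambda/16 .$$

*The determinant.* Put $Z=\Sigma^{-1/2}Y$, $e=\mathbb E[bZ]$ and $J=\mathbb E[b\,Z\otimes Z]$. Then $|e|\le1$. By (KLS),
$$\|J\|_{HS}^2=\operatorname{Cov}(b,\langle JZ,Z\rangle)\le2\kappa\|J\|_{HS},$$
so $\|J\|_{HS}\le2\kappa$. The covariances of $Z$ on the two halves are
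$$R_\pm=\Sigma^{-1/2}\Sigma_\pm\Sigma^{-1/2}=I\pm J-e\otimes e .$$

On either half, the marginal of $Z$ along any unit vector has density at most $2$ by (F3). Its variance is thus at least $1/48$, so all eigenvalues of $R_\pm$ are at least $1/48$. For $x\ge1/48$ we have $\log x\ge1-1/x\ge(x-1)-48(x-1)^2$. Applying this to the eigenvalues and averaging over the two halves, the terms $\pm\operatorname{tr}J$ cancel, and
$$\tfrac12(\log\det R_++\log\det R_-)\ge-1-48(2\kappa+1)^2 .$$
Together with the trace bound, this proves (7).

Now cut every bad cell in each of $D$ rounds. Let $P_j$ be the total probability of the bad cells after $j$ rounds. It is non-increasing in $j$. By (7), round $j+1$ lowers the probability-weighted mean of $\Psi$ over the cells by at least $P_j$. Since $\Psi\ge0$, we get $DP_D\le\Psi(\Sigma_0)$. ∎

*Proof of Theorem 2.* Take $g$ and $E$ from Proposition 7. Let $S$ be the linear map equal to $\varepsilon^{-1}I$ on $E$ and to $I$ on $E^\perp$. The vector $Y=SX$ has covariance $S^2$, and $\Psi(S^2)\le\varepsilon^{-2}\dim E$.

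Apply Lemma 8 with $D=1+\lceil\varepsilon^{-6}\dim E\rceil$, and pull the partition back by $S$ to get $\mathcal P$. Its bad cells have total probability at most $\varepsilon^4$.

On every other cell, the conditional covariance of $X$ is at most $\Lambda S^{-2}$. By (KLS), these cells contribute to $\mathbb E\operatorname{Var}(g(X)\mid\mathcal P)$ at most
$$\kappa^2\Lambda\,\mathbb E\big[\varepsilon^2+\operatorname{dist}(\nabla g(X),E)^2\big]\le19\kappa^2\Lambda\varepsilon^2 .$$
By (F2), the bad cells contribute at most
$$\mathbb E\big[(g(X)-g(0))^2\mathbf 1_{\rm bad}\big]\le(\mathbb E\|X\|^4)^{1/2}\varepsilon^2\le C\varepsilon^2 .$$
Since $|f-g|\le\varepsilon$, we conclude that $\mathbb E\operatorname{Var}(f(X)\mid\mathcal P)\le C\varepsilon^2$. Replacing $\varepsilon$ by a small constant multiple of it finishes the proof. ∎

## 6. Proof of Theorem 1

Put $W_n=\|X_n\|_{L_n}/m_n$. By (F2), $W_n$ is bounded in $L^4$. By (F4), the threshold is sharp if and only if $\operatorname{Var}W_n\to0$, and it is then at $m_n$. If $\operatorname{Var}W_n\to0$, then (2) follows by Cauchy–Schwarz.

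Conversely, assume (2). We first show that, for fixed $D$ and any sets $C_n$ that are intersections of $D$ half-spaces,
$$\operatorname{Cov}(W_n,\mathbf 1_{C_n}(X_n))\to0.\tag{8}$$

Up to a null set, write $\{X_n\in C_n\}=\{Y_{n,i}\le a_{n,i}\text{ for }1\le i\le D\}$, where each $Y_{n,i}$ is an affine function of $X_n$ with mean $0$ and variance $1$. Every subsequence has a further subsequence along which $(W_n,Y_n)$ converges in law to some $(W,Y)$ and $a_{n,i}\to a_i\in[-\infty,\infty]$.

Define a finite signed measure on $\mathbb R^D$ by $\nu(B)=\mathbb E[(W-1)\mathbf 1_B(Y)]$. Fix $\theta\in\mathbb R^D$. By (2) and uniform integrability, $\nu\{y:\langle\theta,y\rangle\le a\}=0$ for all but countably many $a$. So every one-dimensional projection of $\nu$ vanishes. Hence its Fourier transform vanishes, and $\nu=0$.

By (F3), each $Y_i$ has no atoms. So the covariance in (8) converges along our subsequence to $\nu\{y:y_i\le a_i\ \forall i\}=0$. This proves (8).

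Now fix $\varepsilon\in(0,1/2)$. By (F2), $\mathbb E\|X_n-\mathbb EX_n\|_{L_n}^2\le Cm_n^2$. Theorem 2 gives partitions $\mathcal P_n$, of a depth $D$ independent of $n$, such that
$$\operatorname{Var}W_n\le C\varepsilon^2+\operatorname{Var}\mathbb E[W_n\mid\mathcal P_n].$$
There are at most $2^D$ cells, each an intersection of at most $D$ half-spaces. By (8), $\mathbb E[W_n\mid\mathcal P_n]\to1$ in $L^1$. This sequence is bounded in $L^4$, so it also converges in $L^2$. Thus $\limsup\operatorname{Var}W_n\le C\varepsilon^2$ for every $\varepsilon$. ∎

## 7. Ellipsoids

In this section constants may depend on $p$ and $q$, and we often suppress the index $n$.

### Reduction

Theorem 3 is invariant under linear maps. In case (i) we may take $X$ isotropic, and we put $\xi=X$.

In case (ii) we may take $K=B_p^n$. We let $\xi$ be $(\gamma_1,\dots,\gamma_n)$ scaled to be isotropic. If $p=\infty$, then $X$ is distributed as a multiple of $\xi$. If $p<\infty$, then by Schechtman and Zinn [SZ] the direction $\Theta=\xi/\|\xi\|_p$ is independent of $\|\xi\|_p$, and
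$$X\overset d=U_0^{1/n}\,\Theta,\tag{9}$$
where $U_0$ is uniform on $[0,1]$ and independent of $\xi$. Each of $U_0^{1/n}$ and $\|\xi\|_p$, divided by its $L^q$ norm, tends to $1$ in probability. For the second variable this holds because $\|\xi\|_p^p$ has a gamma law with shape $n/p$. Also, $X$ has scalar covariance. So it suffices to prove the theorem with $\xi$ in place of $X$.

In both cases $\xi$ is isotropic and symmetric, and it has two further properties.

**(M)** For every $r>0$, $\mathbb E|\langle\theta,\xi\rangle|^r\le C_r|\theta|^r$. This follows from (F2) in case (i) and from Rosenthal's inequality in case (ii). By Paley–Zygmund, $\mathbb P(|\langle\theta,\xi\rangle|\ge|\theta|/2)\ge c_0>0$.

**(S)** The law of $\xi$ is a mixture of symmetric log-concave laws. In case (ii) this holds because, by Khinchine's theorem, each coordinate is a mixture of uniform laws on symmetric intervals. Consequently every $\langle\theta,\xi\rangle$ is symmetric and unimodal. Also, by (F1) and inner regularity, every closed set $A$ satisfies
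$$\mathbb P\big(\xi\in\tfrac12(A-A)\big)\ge\mathbb P(\xi\in A).$$

Put $u_i=a_i/|a_i|$. Then $w_i=|a_i|^q/\sum_j|a_j|^q$. Define
$$G(x)=\sum_iw_i|\langle u_i,x\rangle|^q,\qquad Q=\sum_iw_i\,u_i\otimes u_i .$$
The function $G$ is proportional to $\|\cdot\|_L^q$. We have $\operatorname{tr}Q=1$ and $\chi_n=\operatorname{tr}Q^2$, so $\|Q\|_{op}^2\le\chi_n\le\|Q\|_{op}$. By (M), $\mathbb EG(\xi)\ge c$ and $\mathbb EG(\xi)^4\le C$. In view of (F4), Theorem 3 reduces to the equivalence
$$G(\xi)-\mathbb EG(\xi)\to0\text{ in probability}\iff\|Q\|_{op}\to0.\tag{10}$$

### Sufficiency

The implication "$\Leftarrow$" in (10) is the case $s_i=0$, $v_i=u_i$ of the next lemma.

**Lemma 9.** *Let the reals $s_i=s_{n,i}$ be uniformly bounded. Let the vectors $v_i=v_{n,i}$ satisfy $|v_i|\le1$, and suppose that $Q'=\sum_iw_iv_i\otimes v_i$ has $\|Q'\|_{op}\to0$. Then $\sum_iw_i|s_i+\langle v_i,\xi\rangle|^q$ minus its mean tends to $0$ in $L^1$.*

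*Proof.* For $\eta>0$, choose a $C^1$ function $\phi$ with $b=\sup|\phi'|<\infty$ and $|\phi(x)-|x|^q|\le\eta(1+|x|^{q+1})$. By (M), replacing $|\cdot|^q$ by $\phi$ costs $O(\eta)$ in $L^1$, uniformly in $n$. So it suffices to show that $\operatorname{Var}h(\xi)\to0$ for $h(x)=\sum_iw_i\phi(s_i+\langle v_i,x\rangle)$.

By Cauchy–Schwarz, $\langle\nabla h,\theta\rangle^2\le b^2\langle Q'\theta,\theta\rangle$ for all $\theta$. Thus $|\nabla h|^2\le b^2\|Q'\|_{op}$ and $(\partial_jh)^2\le b^2Q'_{jj}$. In case (i), (KLS) finishes the proof.

In case (ii), let $\varrho$ be the density of $\xi_1$, and let $\tau(x)=\varrho(x)^{-1}\int_x^\infty y\varrho(y)\,dy\ge0$ be its Stein kernel. Then $\mathbb E\tau(\xi_1)=1$. The one-dimensional weighted Poincaré inequality (see [Sa]) states that $\operatorname{Var}\psi(\xi_1)\le\mathbb E[\tau(\xi_1)\psi'(\xi_1)^2]$ for Lipschitz $C^1$ functions $\psi$. Tensorizing and using $\operatorname{tr}Q'\le1$, we get for every $R>0$
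$$\operatorname{Var}h(\xi)\le\sum_j\mathbb E\big[\tau(\xi_j)(\partial_jh(\xi))^2\big]\le b^2\Big(R\|Q'\|_{op}+\mathbb E\big[\tau(\xi_1)\mathbf 1_{\tau(\xi_1)>R}\big]\Big).$$
Let $n\to\infty$ and then $R\to\infty$. ∎

### Necessity

Suppose that $G(\xi)-\mathbb EG(\xi)\to0$ in probability, while $\|Q\|_{op}\ge\delta>0$ along a subsequence. We derive a contradiction. The positive constants $c_1,\dots,c_4$ depend only on $p$, $q$ and $\delta$.

**Case $q>1$.** We use the midpoint argument of Arias-de-Reyna, Ball and Villa [ABV]. The norm $\|x\|=(G(x)/\mathbb EG(\xi))^{1/q}$ embeds isometrically in $\ell_q$. So it is uniformly convex, with a modulus bounded below in terms of $q$ alone. By assumption, $\|\xi\|\to1$ in probability.

A top unit eigenvector $\theta$ of $Q$ has $G(\theta)\ge\delta^{\max(1,q/2)}$, so $\|\theta\|\ge c_1$. A norming functional $t$ for $\theta$ has dual norm $1$ and $|t|\ge c_1$. For fixed $0<\eta\le1$, the set
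$$A=\{x:\|x\|\le1+\eta,\ \langle t,x\rangle\ge c_1/2\}$$
has probability at least $c_0/2-o(1)$, by (M).

For $x,y\in A$ we have $\|x+y\|\ge c_1$. Uniform convexity gives $\|(x-y)/2\|\le(1+\eta)(1-c_2)$, with $c_2\in(0,1)$ independent of $\eta$. Take $\eta=c_2$. By (S),
$$\mathbb P(\|\xi\|\le1-c_2^2)\ge c_0/2-o(1),$$
a contradiction.

**Case $q\le1$.** Write $|x|_Q=\langle Qx,x\rangle^{1/2}\le|x|$. Subadditivity of $|\cdot|^q$ and Jensen's inequality give
$$|G(x)-G(y)|\le|x-y|_Q^q.\tag{11}$$

Let $\lambda_{n,1}\ge\lambda_{n,2}\ge\cdots$ be the eigenvalues of $Q$. Pass to a subsequence along which $\lambda_{n,j}\to\lambda_j$ for every $j$. Then $\sum_j\lambda_j\le1$. Choose $k_n\to\infty$, with $k_n<n$, so slowly that $\sum_{j\le k_n}|\lambda_{n,j}-\lambda_j|\to0$.

For fixed $k\ge1$ and large $n$, decompose each vector as $x=x'+x''+x'''$ along the eigenvectors with indices $j\le k$, $k<j\le k_n$ and $j>k_n$. Then
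$$\mathbb E|\xi'|^2=k,\qquad\mathbb E|\xi''|_Q^2\to\varepsilon_k:=\sum_{j>k}\lambda_j .$$
The vector $Z=\xi'''$ and the function $\Gamma(y)=\mathbb EG(y+Z)$ do not depend on $k$.

We show that $\mathbb EG(\xi)$ exceeds $\Gamma(0)$ by a constant, while $G(\xi)$ is close to $\Gamma(0)$ with probability bounded below.

*Step 1: averaging out $Z$.* Since $\lambda_{n,k_n+1}\le1/k_n$, Lemma 9 applies with $s_i=\langle u_i,y\rangle$ and $v_i=u_i'''$. For every $R$ it gives
$$\sup_{|y|\le R}\mathbb E|G(y+Z)-\Gamma(y)|\to0.\tag{12}$$
We can approximate $\xi'$ in $L^1$, to any accuracy, by a random vector with finitely many values whose number and lengths are bounded independently of $n$. By (11), both $G(\cdot+Z)$ and $\Gamma$ are $q$-Hölder with constant $1$. Summing (12) over those values therefore shows that $\mathbb E|G(\xi'+Z)-\Gamma(\xi')|\to0$. Using (11) again,
$$\mathbb EG(\xi)\ge\mathbb E\Gamma(\xi')-\varepsilon_k^{q/2}-o(1).\tag{13}$$

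*Step 2: the mean is larger than $\Gamma(0)$.* By (S), $\langle u_i,Z\rangle$ has the law of $\vartheta U$, where $U$ is uniform on $[-1,1]$ and $\vartheta\ge0$ is independent of $U$. Since $\mathbb E\vartheta^2\le3$, we have $\mathbb P(\vartheta\le3)\ge2/3$.

The function $(s,a)\mapsto\mathbb E|s+aU|^q$ is continuous. For each $a\ge0$ it is even in $s$ and strictly increasing in $|s|$. Hence
$$\mathbb E|s+\langle u_i,Z\rangle|^q-\mathbb E|\langle u_i,Z\rangle|^q$$
is always non-negative. By compactness of $[0,3]$, it is at least $c_3$ when $|s|\ge\sqrt\delta/4$.

Since $\sum_iw_i|u_i'|^2\ge\delta$, the indices with $|u_i'|\ge\sqrt\delta/2$ have total weight at least $3\delta/4$. For each of them, (M) gives $\mathbb P(|\langle u_i,\xi'\rangle|\ge\sqrt\delta/4)\ge c_0$. Thus
$$\mathbb E\Gamma(\xi')\ge\Gamma(0)+4c_4,\tag{14}$$
with $c_4$ independent of $k$ and $n$.

Now fix $\eta>0$ with $(2\eta)^q\le c_4$, and then fix $k$ with $\varepsilon_k<\eta^2/4$. By (13) and (14),
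$$\mathbb EG(\xi)\ge\Gamma(0)+3c_4-o(1).\tag{15}$$

*Step 3: a small-ball event.* By Markov's inequality, for large $n$ the event $\{|\xi'|\le2\sqrt k,\ |\xi''|_Q\le\eta\}$ has probability at least $1/2$. Cover the $k$-dimensional ball of radius $2\sqrt k$ by $N=N(k,\eta)$ balls of radius $\eta$. For one of their centres $y$, the set
$$A=\{x:|x'-y|\le\eta,\ |x''|_Q\le\eta\}$$
has probability at least $1/(2N)$. By (S), the event $\{|\xi'|\le\eta,\ |\xi''|_Q\le\eta\}$ also has probability at least $1/(2N)$.

On this event, (11) gives $G(\xi)\le G(Z)+c_4$. By (12), $G(Z)-\Gamma(0)\to0$ in probability. Together with (15), this yields
$$\mathbb P\big(G(\xi)\le\mathbb EG(\xi)-c_4\big)\ge1/(2N)-o(1),$$
a contradiction. This proves (10) and Theorem 3. ∎

### Proof of Corollary 4

Put $\zeta_i=|\gamma_i|^q/\mathbb E|\gamma_1|^q$, and let $X$ be uniform on $\mathbb D_p^n$. For $p<\infty$, use (9), the law of large numbers and $\mathbb E|\gamma_1|^p=1$. For $p=\infty$, use independence of the coordinates. In both cases the definitions of $F_n$ and $A_{p,q}$ give
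$$\|X\|_{\mathcal E_n}\overset d=(1+o_{\mathbb P}(1))\,\frac{F_n}{A_{p,q}}\Big(1+\sum_iw_{n,i}(\zeta_i-1)\Big)^{1/q}.$$

Since $w_{n,i}\le1/i$, coordinatewise convergence $w_{n,i}\to\omega_i$ implies convergence in $\ell_2$. So the sum converges in $L^2$ to $\sum_i\omega_i(\zeta_i-1)$.

If $\omega_1=0$, this limit is $0$, and the threshold is sharp at $F_n/A_{p,q}$. If $\omega_1>0$, the limit has a continuous distribution function, which gives (b). Finally, if $w_{n,1}\not\to0$, then (b) applies along a subsequence and the threshold is not sharp. This completes (a). ∎

## References

- [ABV] J. Arias-de-Reyna, K. Ball, R. Villa, *Concentration of the distances in finite dimensional normed spaces*, Mathematika 45 (1998).
- [Au] T. Austin, *On the failure of concentration for the $\ell_\infty$-ball*, arXiv:1309.3315.
- [BGVV] S. Brazitikos, A. Giannopoulos, P. Valettas, B.-H. Vritsiou, *Geometry of Isotropic Convex Bodies*, AMS, 2014.
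- [BK] K. Balasubramanian, S. Kasiviswanathan, *A dimension-free bound on the Poincaré constant of isotropic log-concave measures*, arXiv:2610.07728.
- [BKL] P. Bizeul, B. Klartag, J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.
- [DNOS] A. De, S. Nadimpalli, R. O'Donnell, R. Servedio, *Sparsifying suprema of Gaussian processes*, arXiv:2411.14664.
- [El] R. Eldan, *Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation*, Probab. Theory Related Fields 176 (2020).
- [Fr] E. Friedgut, *Boolean functions with low average sensitivity depend on few coordinates*, Combinatorica 18 (1998).
- [JKP] M. Juhos, Z. Kabluchko, J. Prochno, *Limit theorems for mixed-norm sequence spaces with applications to volume distribution*, arXiv:2209.08937.
- [JP] M. Juhos, J. Prochno, *Spectral flatness and the volume of intersections of $p$-ellipsoids*, arXiv:2107.01097.
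- [KP] Z. Kabluchko, J. Prochno, *The maximum entropy principle and volumetric properties of Orlicz balls*, arXiv:2007.05247.
- [KPS] Z. Kabluchko, J. Prochno, M. Sonnleitner, *A probabilistic approach to Lorentz balls*, arXiv:2303.04728.
- [LL] J.-M. Lasry, P.-L. Lions, *A remark on regularization in Hilbert spaces*, Israel J. Math. 55 (1986).
- [LV] L. Lovász, S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).
- [MP] S. Matzberger, J. Prochno, *Large deviations and the asymptotic geometry of Lorentz balls*, arXiv:2611.20761.
- [Na] S. Nadimpalli, *Optimal sparsification of Gaussian processes*, arXiv:2606.19763.
- [Sa] A. Saumard, *Weighted Poincaré inequalities, concentration inequalities and tail bounds related to the Stein kernels in dimension one*, arXiv:1804.03926.
- [SS] G. Schechtman, M. Schmuckenschläger, *Another remark on the volume of the intersection of two $L_p^n$ balls*, Lecture Notes in Math. 1469 (1991).
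- [SZ] G. Schechtman, J. Zinn, *On the volume of the intersection of two $L_p^n$ balls*, Proc. Amer. Math. Soc. 110 (1990).
- [WZ] S. Wang, Q. Zeng, *Volume asymptotics of Schatten ball intersection and difference*, arXiv:2611.41258.
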